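\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
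\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}

\title[Approximating equivariant maps]
{Approximating equivariant maps by real rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14P25; Secondary 30F50, 55P10, 58D15}
\keywords{Real algebraic curves, spaces of rational functions, Segal's
conjecture, principal parts, Cauchy index.}

\begin{abstract}
Let $X$ be a smooth real projective curve of genus $g$. A real rational
function on $X$ has a degree $n$ and topological degrees $r_1,\dots,r_s$ on the
real circles of $X$. In 1979 Segal conjectured that, as $n\to\infty$, the space
of functions with these invariants approximates the space of all
conjugation-equivariant continuous maps $X\to\CP$ with the same invariants. He
proved a homological version when all $r_i$ vanish. We prove the conjecture for
all curves and all $r_i$. If $q=\frac12(n-\sum|r_i|)$, then the inclusion of the
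first space in the second is a homology equivalence up to dimension $q-g$, with
arbitrary local coefficients. It is a homotopy equivalence up to the same
dimension as soon as $q\ge 5g+2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A {\it real curve} is a compact connected Riemann surface $X$ with an
antiholomorphic involution $\sigma$. We denote its genus by $g$. The fixed point
set $X_\bR$ of $\sigma$ is a disjoint union of circles $C_1,\dots,C_s$, and we
orient these circles and $\RP$. A map $f:X\to\CP$ is {\it equivariant} if
$f\circ\sigma=\bar f$. An equivariant holomorphic map is a {\it real rational
function}. Besides its degree $n$, a continuous equivariant map has the degrees
$r_i$ of its restrictions $C_i\to\RP$, and $\sum r_i\equiv n\bmod 2$. For
$n\ge1$ and $r=(r_1,\dots,r_s)$ satisfying this congruence, let
$$\cF_{n,r}\subset\cM_{n,r}$$
be the spaces of real rational functions and of continuous equivariant maps with
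these degrees, with the topology of uniform convergence. Put
$$|r|=|r_1|+\dots+|r_s|,\qquad q=\tfrac12\,(n-|r|).$$
A map is {\it $k$-connected}, or a {\it homotopy equivalence up to dimension
$k$}, if for all base points it is bijective on $\pi_j$ for $j<k$ and surjective
on $\pi_k$. A pair is $k$-connected if its inclusion map is.

For $X=\CP$ with the usual conjugation these spaces are well understood.
Brockett \cite{Br} showed that real rational functions of degree $n$ form $n+1$
connected components, distinguished by the Cauchy index $r$. Segal \cite{Se}
proved that $\cF_{n,r}\subset\cM_{n,r}$ is then $q$-connected. In the
introduction to the same paper he proposed the following extension.

\begin{conjecture}[Segal]\label{con}
For every real curve $X$ and every $r$, the inclusion
$\cF_{n,r}\subset\cM_{n,r}$ is a homotopy equivalence up to a dimension which
tends to infinity with $n$.
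\end{conjecture}

Segal proved that for $r=0$ the inclusion is a homology equivalence up to
dimension $\frac12(n-2g)$, see \cite[\S 7]{Se}. His theorems on complex curves
have since been extended in many directions, see e.g.\ \cite{Gr,KM,BHM}. The real
analogs in \cite{Mo,Ka,KY} concern maps whose source is a projective line or a
projective space. For real curves of positive genus, the connected components of
the space of pairs $(X,f)$, where the curve is allowed to vary, are described in
\cite{Na}. There are also approximation theorems for individual equivariant
maps, see e.g.\ \cite{Wu}. We know of no earlier proof of Conjecture~\ref{con},
even in homology, for a curve of positive genus and $r\ne0$.

Our main result proves the conjecture, with a range that depends on the curve
only through its genus.

\begin{theorem}\label{main}
Let $X$ be a real curve of genus $g$, and let $n$, $r$ and $q$ be as above.
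\begin{itemize}
\item[(a)] One has $H_j(\cM_{n,r},\cF_{n,r};\cL)=0$ for all $j\le q-g$ and every
local system $\cL$ of abelian groups on $\cM_{n,r}$.
\item[(b)] If $q\ge5g+2$, then the inclusion $\cF_{n,r}\subset\cM_{n,r}$ is a
homotopy equivalence up to dimension $q-g$.
\end{itemize}
In particular, Conjecture~\ref{con} is true.
\end{theorem}

The number $q-g=\frac12(n-|r|-2g)$ specializes to Segal's two ranges, for $g=0$
and for $r=0$. The degrees $r_i$ may grow with $n$, since only the difference
$n-|r|$ matters. In the lowest dimensions we obtain a counterpart of Brockett's
theorem on an arbitrary fixed real curve.

\begin{corollary}\label{conn}
The space $\cF_{n,r}$ is nonempty if $n\ge|r|+2g$ and connected if
$n\ge|r|+2g+2$.
\end{corollary}

As in \cite{Gr,BHM}, we describe functions by their principal parts. The proof
follows the chain
$$\cF_{n,r}\ \simeq\ \cU\ \subset\ \cP_{n,r}\ \longrightarrow\ \cM_{n,r},$$
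where $\cP_{n,r}$ is the manifold of all real principal parts with the given
degrees. The last map is $q$-connected, which we deduce from Segal's theorem for
the complex projective line. Functions are cut out of $\cP_{n,r}$ by $g$ residue
equations. By rescaling principal parts with multipliers from a convex cone, we
replace these equations by an open condition, which defines $\cU$. A principal
part lies outside $\cU$ when its product with some nonzero real holomorphic
differential has only simple poles with positive residues. For a given
differential, each pair of conjugate poles then satisfies one equation. A real
pole satisfies only an inequality, so the complement of $\cU$ need not have
positive codimension. The main point is that a real pole whose sign is in the
minority on its circle nevertheless counts as one equation in homology.

In \S 2 we introduce principal parts and their diagrams. Theorem~\ref{main} is
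proved in \S 3. In \S 4 we derive Corollary~\ref{conn} and describe the
fundamental group, and \S 5 lists two remaining questions.

\section{Preliminaries on principal parts and their diagrams}

We orient $\RP$ by the coordinate $1/x$ at infinity. Local coordinates $z_p$
centered at points $p\in X$ are always chosen so that
$z_{\sigma p}=\overline{z_p\circ\sigma}$, and so that $z_p$ increases along $C_i$
if $p\in C_i$.

\begin{definition}
A {\it principal part} $\ph$ is a global section of the sheaf of meromorphic
functions modulo holomorphic functions. Its pole divisor is denoted by $D(\ph)$,
and its {\it degree} is the degree of $D(\ph)$. It is {\it real} if it is
invariant under $f\mapsto\overline{f\circ\sigma}$. If $\ph$ is real and
$\ph=cz_p^{-m}+\cdots$ at $p\in X_\bR$, where $c\neq0$ and $m\ge1$, then the
{\it sign} of the pole $p$ is the sign of $c$. Its {\it index} equals this sign
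for odd $m$ and equals $0$ for even $m$. We denote by $\cP_{n,r}$ the space of
real principal parts of degree $n$ whose indices on $C_i$ add up to $r_i$.
\end{definition}

Real principal parts of degree $n$ form an open subset of the real locus of the
vector bundle over $\operatorname{Sym}^nX$ with fibre $H^0(\cO(D)/\cO)$. This is
a semialgebraic manifold of dimension $2n$. Near a point with pole divisor
$\sum m_pp$ it has the chart
\begin{equation}\label{chart}
\ph=\sum_p\frac{A_p(z_p)}{B_p(z_p)},
\end{equation}
where $B_p$ is a monic polynomial of degree $m_p$ close to $z_p^{m_p}$,
$\deg A_p<m_p$, and conjugate points carry conjugate polynomials. The sum of the
indices on $C_i$ counts passages through $\infty$ with signs, so it is locally
constant. Hence $\cP_{n,r}$ is a union of components of this manifold. When $n$
and $r$ are fixed we omit them from the notation.

\begin{definition}
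Let $f_t$, $t\in T$, be a continuous family of equivariant maps. It is
{\it polar at} $(t_0,z_0)$ if $f_{t_0}(z_0)\ne\infty$, or if there is a disc
around $z_0$ on which all $f_t$ with $t$ close to $t_0$ are holomorphic and not
identically $\infty$. The family is {\it polar} if it is polar at every point of
$T\times X$.
\end{definition}

\begin{lemma}\label{polar}
The principal parts of a polar family in $\cM$ form a continuous family in $\cP$.
Two polar families with the same principal parts are joined by a linear homotopy,
which is polar. There is a smooth polar family $\iota:\cP\to\cM$ such that
$\iota(\ph)$ has principal part $\ph$.
\end{lemma}

\begin{proof}
The first statement follows from the argument principle and Cauchy's formula on
small circles around the poles. Cauchy's formula also shows that the difference
of two polar families with the same principal parts extends to a finite
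continuous function on $T\times X$. This gives the second statement. In the chart
\eqref{chart} put $\iota(\ph)=\sum\chi_pA_p/B_p$, where the $\chi_p$ are
symmetrically chosen cutoff functions equal to $1$ near $p$. Then glue these
local definitions by a smooth partition of unity on $\cP$.
\end{proof}

In particular, the inclusion $\cF\subset\cM$ is homotopic to the composite of
$\iota$ with the map $\cF\to\cP$ which takes principal parts.

Reversing the orientation of $C_i$ changes the sign of $r_i$, so from now on we
assume that all $r_i\ge0$. When a real pole of order $m$ splits into $m$ simple
real poles, their signs alternate and the last one has the sign of the original
pole. We therefore regard a real pole of order $m$ as $m$ coinciding consecutive
points with these alternating signs.

\begin{definition}
Give each $C_i$ length $1$. A {\it signed configuration} on $C_i$ is a finite,
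possibly empty, cyclic sequence of points with signs which goes once around $C_i$
in the positive direction. The {\it gaps} between consecutive points are
nonnegative and add up to $1$, and a gap may vanish only if its two ends have
opposite signs. The {\it diagram} of $\ph\in\cP$ consists of the signed
configurations of its real poles together with its {\it nonreal part}, that is,
the restriction of $\ph$ to $X\setminus X_\bR$. The {\it excess} of $\ph$ is the
number of negative points of its diagram.
\end{definition}

A diagram of excess $e$ has $|r|+e$ positive points, and its nonreal part has
degree $2(q-e)$. Let $\cP^e\subset\cP$ be the open set where the excess is at
most $e$. Let $\cS^e=\cP^e\setminus\cP^{e-1}$, and let
$\partial\cS^e\subset\cS^e$ consist of the principal parts with a multiple real
pole. Then $\cS^e\setminus\partial\cS^e$ is open in $\cP$. The diagrams of excess
$e$ form a manifold with corners $\cD^e$, whose boundary $\partial\cD^e$ is the
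set where some gap vanishes.

The principal parts with a given diagram are described in \eqref{chart} by fixing
the $B_p$ and the signs of $A_p(0)$ at the real poles. Consequently,
\begin{equation}\label{bundle}
\parbox{0.85\textwidth}{$\cS^e$ is an open subset, with nonempty convex fibres,
of a real vector bundle of rank $|r|+2e$ over $\cD^e$.}
\end{equation}
Thus $\cS^e\to\cD^e$ is an open map, and it is a homotopy equivalence over every
subset of $\cD^e$. Convex sets of weights are used in a similar way to reduce
spaces of real rational functions to diagrams in \cite{EG,BS}, where the weights
are lengths of arcs.

\begin{lemma}\label{filt}
Let $V\subset\cP$ be open and $e\ge1$. If the pair
$(V\cap\cS^e,V\cap\partial\cS^e)$ is $k$-connected, then so is the pair
$(V\cap\cP^e,V\cap\cP^{e-1})$.
\end{lemma}

\begin{proof}
Put $R=\cP^{e-1}\cup\partial\cS^e$. The sets $R$ and $\cS^e$ are closed in
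$\cP^e$, cover it, and meet in $\partial\cS^e$. They are semialgebraic, so their
intersections with $V$ are subcomplexes of a triangulation of $V\cap\cP^e$, see
\cite[Ch.~9]{BCR}. Hence $(V\cap\cP^e,V\cap R)$ is $k$-connected. It remains to
show that $V\cap\cP^{e-1}\subset V\cap R$ is a weak equivalence.

Take the chart \eqref{chart} at a point of $V\cap\partial\cS^e$, and consider the
polynomials $B_p$ with $p\in X_\bR$. A point of the chart lies in $\cS^e$ if and
only if all their roots are real. It lies outside $R$ if and only if all their
roots are real and simple. For $\tau>0$ the operator $(1+\tau\,d/dz)^m$ sends a
polynomial of degree $m$ with real roots to one with simple real roots \cite{Nu}.
Therefore the substitution
$$B_p\mapsto(1+\tau\,d/dz_p)^{-m_p}B_p,\qquad p\in X_\bR,$$
moves points of $R$ into $\cP^{e-1}$ for all small $\tau>0$. Taking for $\tau$ a
small bump function, we get a deformation of $V\cap R$ which moves a neighborhood
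of the chosen point into $\cP^{e-1}$ and preserves $V\cap\cP^{e-1}$. Finitely
many such deformations move any compact subset of $V\cap R$ into $\cP^{e-1}$.
\end{proof}

For a $\sigma$-invariant open set $\Omega\subset X$, let $\cP(\Omega)\subset\cP$
be the open set of principal parts with all poles in $\Omega$.

\begin{lemma}\label{gaps}
The pair $(\cP,\cP^e)$ is $e$-connected. If $\Omega$ meets every $C_i$ in one
open arc, then $\cP^0\cap\cP(\Omega)\subset\cP(\Omega)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Pass to a finite covering of $\cD^e$ by numbering the points on each circle. A
nonempty signed configuration with a given sequence of signs is then determined
by its first point and its vector of gaps. This vector runs over a convex set
$G$. Let $\partial G\subset G$ be the set where some gap vanishes, and let $e_i$
be the number of negative points on the circle.

If $e_i=0$, then $\partial G$ is empty. If $e_i>0$ and some gap is required to be
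positive, then $\partial G$ is star-shaped about any point at which all gaps that
may vanish do vanish. In this case $\partial G$ is a deformation retract of $G$.
Otherwise the signs alternate, and $(G,\partial G)$ is a simplex of dimension
$2e_i-1\ge e_i$ with its boundary. Taking the product over the circles, we see
that $(\cD^e,\partial\cD^e)$ is $(e-1)$-connected for $e\ge1$. The first
statement follows from \eqref{bundle} and Lemma~\ref{filt}.

On an open arc a configuration is determined by its gaps, including the two gaps
at the ends of the arc. These two are required to be positive, so the last case
does not occur. Hence for diagrams in $\Omega$ the inclusion of the boundary is a
homotopy equivalence for every $e\ge1$. Now apply Lemma~\ref{filt} with
$V=\cP(\Omega)$.
\end{proof}

\section{Proofs}

We first compare principal parts with continuous maps.

\begin{theorem}\label{flex}
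If $q\ge0$, then $\iota:\cP\to\cM$ is $q$-connected.
\end{theorem}

The proof uses the following result. Let $\Rat_d$ be the space of complex
rational functions of degree $d$ which vanish at $\infty$. Equivalently, it is
the space of principal parts of degree $d$ in $\bC$.

\begin{theorem}[{Segal, \cite[Proposition 1.1]{Se}}]\label{segal}
The inclusion of $\Rat_d$ in the space of based continuous maps $S^2\to S^2$ of
degree $d$ is $d$-connected.
\end{theorem}

The quotient $Y=X/\sigma$ is a compact connected surface with boundary $X_\bR$.
Cap its boundary circles by discs. In the resulting closed surface choose a graph
with smooth edges which avoids the caps and whose complement is an open disc.
Join this graph to each boundary circle by one arc, the arcs being disjoint. Let
$\Gamma\subset X$ be the preimage of the enlarged graph. It meets every $C_i$ in
exactly one point.

Let $N$ be a closed $\sigma$-invariant regular neighborhood of $\Gamma$, and put
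$\Omega=X\setminus N$. Then $\Omega$ is the disjoint union of two open discs $D$
and $\sigma D$ and of the open arcs $J_i=C_i\cap\Omega$. The closure $\bar D$ is
a closed disc whose boundary contains all the $J_i$. Let $\cM_{n',r'}(\Omega)$ be
the space of equivariant maps $\bar\Omega\to\CP$ which are finite on
$\partial\Omega$ and whose degree over $\infty$ is $n'$ on $\Omega$ and $r_i'$ on
$J_i$. The construction of Lemma~\ref{polar} also applies in $\Omega$.

\begin{lemma}\label{disc}
If $q'=\frac12(n'-|r'|)$ is a nonnegative integer, then
$\iota:\cP_{n',r'}(\Omega)\to\cM_{n',r'}(\Omega)$ is $q'$-connected.
\end{lemma}

\begin{proof}
We may assume that all $r_i'\ge0$. By Lemma~\ref{gaps} we may restrict $\iota$ to
principal parts of excess $0$. These have $r_i'$ simple positive poles on $J_i$
and an arbitrary principal part $\psi$ of degree $q'$ in $D$. The data on the
arcs form a contractible space, so we fix them. Identify $D$ conformally with the
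unit disc. By rescaling the variable we may require the poles of $\psi$ to lie in
$\{|z|<1/4\}$, and the space of such $\psi$ is weakly equivalent to $\Rat_{q'}$.

An element of $\cM_{n',r'}(\Omega)$ is determined by its restriction to $\bar D$.
Further restriction to $\partial D$ is a fibration. Its base is contractible: a
point of the base consists of paths in $\RP$ with finite ends and given degrees
over $\infty$, joined by paths in $\bC$. Let $f_0$ be a polar map which has the
fixed real poles, has no other poles, and vanishes on $\{|z|\le1/2\}$. Inserting
a map in this smaller disc is a homotopy equivalence from the space of based maps
$S^2\to S^2$ of degree $q'$ to the fibre over $f_0|_{\partial D}$.

Up to a linear homotopy, $\iota$ sends $\psi$ to $f_0+\chi\psi$ on $\bar D$,
where $\chi$ is a cutoff function supported in $\{|z|<1/2\}$ and equal to $1$ on
$\{|z|\le1/4\}$. The map $\psi\mapsto\chi\psi$ is linearly homotopic to the
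inclusion in Theorem~\ref{segal}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
Let $T$ be a closed ball of dimension $k\le q$, and let $f:T\to\cM$ be a family
lifted to $\cP$ over $\partial T$. After a homotopy, $f_t=\iota(\ph_t)$ on an
open collar $T_c$ of $\partial T$, where $\ph:T_c\to\cP$ is a generic smooth map.
By Lemma~\ref{polar} it suffices to make $f$ polar by a homotopy which is
constant on $\partial T$.

\smallskip
{\it Step 1: general position along $\Gamma$.}
Define the {\it weight} of a real effective divisor as the number of its real
points plus the number of its conjugate pairs, counted with multiplicities. For a
family which is polar near $T\times\Gamma$, let $\mu(t)$ be the weight of the
part of the pole divisor of $f_t$ lying on $\Gamma$. Put
$T_m=\{t:\mu(t)\ge m\}$. We first deform $f$ so that it is polar near
$T\times\Gamma$ and
\begin{equation}\label{dim}
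\dim T_m\le k-m\quad(0\le m\le k),\qquad T_{k+1}=\emptyset.
\end{equation}

A real divisor $E$ on $\Gamma$ of weight $m$ with $c$ conjugate pairs has degree
$m+c$. Since $\Gamma$ has finitely many real points, such divisors form finitely
many smooth families of dimension at most $c$. So containing some such $E$ is a
condition of codimension at least $m$ on $D(\ph)$. As $\ph$ is generic,
\eqref{dim} holds on $T_c$.

Functions holomorphic near $\Gamma$ are dense in $C(\Gamma)$. Indeed, if $h$ is
such a function, then $h(\Gamma)$ has area zero. By the Hartogs--Rosenthal
theorem \cite[Ch.~II]{Ga}, $\bar h$ is a uniform limit on $\Gamma$ of rational
functions of $h$, so the Stone--Weierstrass theorem applies. Use this to
approximate the continuous function $\bar f/\max(1,|f|^2)$. After a partition of
unity in $t$ and symmetrization we get, for any $\eta>0$, an equivariant function
$v(t,z)$ which is smooth in $t$, holomorphic in $z$ near $\Gamma$, and satisfies
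$$|v-1/f|<\eta\quad\text{on }(T\times\Gamma)\cap\{|f|\ge1\}.$$

Let $\lambda:T\to[0,1]$ be a smooth function which vanishes near $\partial T$ and
equals $1$ outside a compact subset of $T_c$. Let $\chi$ be a $\sigma$-invariant
cutoff function on $T\times X$, supported in the part of $\{|f|>1\}$ where $v$ is
defined, and equal to $1$ near $(T\times\Gamma)\cap\{|f|\ge2\}$. On $\{|f|>1\}$
deform $1/f$ linearly to
$$w=1/f+\lambda\chi\,(v-1/f).$$
At a zero of $w$ on $T\times\Gamma$ we have $|1/f|<\eta$. Hence, for small
$\eta$, near every such zero $w=(1-\lambda)/f+\lambda v$ is smooth in $t$ and
holomorphic in $z$.

By the Riemann--Roch theorem there is a finite-dimensional space of real rational
functions without poles on $\Gamma$ which maps onto the real part of $H^0(\cO_E)$
for every real divisor $E$ on $\Gamma$ of degree at most $2k+2$. Add to $v$ a
small generic element of this space. By parametric transversality, for
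$m\le k+1$ the pairs $(t,E)$ such that $\lambda(t)>0$, $E$ has weight $m$ and
$w(t,\cdot)$ vanishes on $E$ form finitely many manifolds of dimension at most
$k-m$. Where $\lambda=0$ nothing has changed. So $w(t,\cdot)$ never vanishes
identically near a point of $\Gamma$, and the new family is polar near
$T\times\Gamma$. It satisfies \eqref{dim} for Hausdorff dimension, and hence for
covering dimension.

\smallskip
{\it Step 2: extension over the complement of $\Gamma$.}
Under a small change of $t$, each pole on $\Gamma$ splits into poles of the same
total multiplicity, and no other poles appear near $\Gamma$. Thus $\mu$ cannot
increase, and it keeps its value only if all these poles stay on $\Gamma$. In
particular, the sets $T_m$ are closed.

We make $f$ polar over a neighborhood of $\partial T\cup T_m$ by descending
induction on $m$, without changing it over $\partial T$ or near $T\times\Gamma$.
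The case $m=k+1$ holds already, and the case $m=0$ proves the theorem. Suppose
that $f$ is polar over an open neighborhood $V$ of $\partial T\cup T_{m+1}$.
Choose a closed neighborhood $V'\subset V$ of this set, and put
$Q=T_m\setminus\operatorname{int}V'$. Since $Q$ is compact and $\mu=m$ on $Q$, we
can take $N$ so thin that $f$ is polar on $T\times N$ and, for $t\in Q$, all
poles of $f_t$ in $N$ lie on $\Gamma$.

Suppose that these poles comprise $a$ real points and $c$ conjugate pairs, so
that $a+c=m$. Then $f_t|_{\bar\Omega}\in\cM_{n',r'}(\Omega)$, where $n'=n-a-2c$
and $|r'|\le|r|+a$. Here we use that $\Gamma$ meets each circle only once.
Therefore
\begin{equation}\label{loss}
q'=\tfrac12(n'-|r'|)\ge q-m\ge k-m.
\end{equation}
On a small compact polyhedral neighborhood $L$ of $Q$ the maps $f_t$ are still
finite on $\partial\Omega$ and satisfy \eqref{loss}. Triangulate $L$ so finely
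that some subcomplex $L_0\subset V$ is a neighborhood of $L\cap V'$ in $L$.

As $\dim Q\le k-m$, a smaller compact neighborhood $L'$ of $Q$ can be deformed
within $L$ into the $(k-m)$-skeleton, each point staying in the smallest closed
simplex that contains it, see \cite[Ch.~VI]{HW}. By Lemmas~\ref{polar} and
\ref{disc}, the family $f|_{\bar\Omega}$ over this skeleton can be deformed to a
polar one, remaining polar over $L_0$. Combining the two deformations, we get a
homotopy of $f|_{\bar\Omega}$ over $L'$ which is polar over $L'\cap L_0$ and ends
in a polar family.

By compactness this homotopy has no poles in some collar of $\partial\Omega$.
Adding a finite equivariant function supported in the collar, we make it constant
on $\partial\Omega$. It then extends to $X$ by the constant homotopy on $N$.
Finally, run it up to the time given by a bump function on $T$ which is supported
in $\operatorname{int}L'\setminus\partial T$ and equals $1$ near $Q$. The
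resulting family is polar over a neighborhood of $V'\cup Q$, which contains
$\partial T\cup T_m$.
\end{proof}

We now turn to the residue equations. Theorem~\ref{main} is empty for $q<g$, so
we assume that $q\ge g$. In particular $n>2g-2$. Let $\Lambda$ be the
$g$-dimensional real vector space of holomorphic differentials with
$\sigma^*\om=\bar\om$. For $\ph\in\cP$ and $\om\in\Lambda$ the number
$$\langle\ph,\om\rangle=\sum_p\Res_p\ph\om$$
is real. By Serre duality, $\ph$ is the principal part of a meromorphic function
if and only if $\langle\ph,\om\rangle=0$ for all $\om\in\Lambda$. Denote the set
of such $\ph$ by $\cF'$. The function can be chosen real and continuously
dependent on $\ph$, and it is then unique up to a real additive constant. Thus
$\cF\cong\cF'\times\bR$.

\begin{definition}
For a real principal part $\ph$ of any degree, let $K(\ph)$ be the set of
$\om\in\Lambda$ such that $\ph\om$ has at most simple poles and all its residues
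are real and nonnegative. Put
$$\cU=\{\ph\in\cP:K(\ph)=\{0\}\},\qquad\cZ=\cP\setminus\cU.$$
\end{definition}

The set $K(\ph)$ is a polyhedral convex cone. The condition $\om\in K(\ph)$ says
that the functional $h\mapsto\sum\Res h\ph\om$ on holomorphic germs is a
nonnegative measure on the poles. This condition is closed in $(\ph,\om)$: the
total mass near each pole is given by a contour integral, so a limit of such
functionals is again a nonnegative measure. Hence $K(\ph)=\{0\}$ is an open
condition, and $\cZ$ is a closed semialgebraic set.

At a real pole $p$ of order $m$ and sign $\varepsilon$, a nonzero differential
$\om=(az_p^\nu+\cdots)\,dz_p$ with $a\ne0$ satisfies the condition if and only if
\begin{equation}\label{local}
\nu\ge m,\qquad\text{or}\qquad\nu=m-1\ \text{ and }\ \varepsilon a>0.
\end{equation}
Thus $K(\ph)$ depends only on the diagram $\delta$ of $\ph$, and we also write
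$K(\delta)$. By \eqref{local}, adding negative points to a diagram can only make
its cone smaller.

\begin{proposition}\label{convex}
The set $\cF'$ is contained in $\cU$, and the inclusion is a homotopy
equivalence.
\end{proposition}

\begin{proof}
Call a real element $u\in H^0(\cO_{D(\ph)})$ a {\it multiplier} of $\ph$ if
$\re u(p)>0$ at every pole $p$. Then $u\ph$ has the same pole divisor and the
same signs as $\ph$, so $u\ph\in\cP$. The multipliers form an open subset, with
convex fibres, of a vector bundle over $\cP$. No nonzero holomorphic differential
vanishes on $D(\ph)$, since $n>2g-2$. Hence the linear map
$u\mapsto\langle u\ph,\cdot\rangle$ sends each fibre of this bundle onto
$\Lambda^*$, and its kernels form a subbundle.

We claim that $\ph\in\cU$ if and only if $u\ph\in\cF'$ for some multiplier $u$.
A linear functional is nonnegative on all multipliers exactly when it is a
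nonnegative combination of the functionals $\re u(p)$. So $K(\ph)$ is the dual of
the image of the cone of multipliers in $\Lambda^*$. If $K(\ph)=\{0\}$, this
image is all of $\Lambda^*$, and in particular it contains $0$. Conversely, let
$u\ph\in\cF'$ and $\om\in K(\ph)$. Then
$$0=\langle u\ph,\om\rangle=\sum_p\re u(p)\,\Res_p\ph\om,$$
so all the residues vanish. Thus $\om$ vanishes on $D(\ph)$, and $\om=0$. This
proves the claim, and taking $u=1$ gives $\cF'\subset\cU$.

By convexity and a partition of unity we can choose multipliers $u=u(\ph)$ with
$u\ph\in\cF'$ continuously on $\cU$. Put $u_\tau=1-\tau+\tau u$ for
$0\le\tau\le1$. The element $u_\tau/u=(1-\tau)/u+\tau$ has positive real part at
the poles, and hence so does $u/u_\tau$. Since $(u/u_\tau)\,u_\tau\ph\in\cF'$,
the claim shows that $u_\tau\ph\in\cU$. If $\ph\in\cF'$, then $u_\tau\ph\in\cF'$
by linearity. So $\ph\mapsto u\ph$ is a homotopy inverse of the inclusion.
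\end{proof}

For $g=0$ we have $\cU=\cP$, and Theorem~\ref{main} already follows. For the rest
of this section let $g\ge1$. The next statement says that in homology $\cZ$
behaves as a set of codimension at least $q-g+1$.

\begin{theorem}\label{hom}
One has $H_j(\cP,\cU;\cL)=0$ for $j\le q-g$ and every local system $\cL$ on
$\cP$.
\end{theorem}

\begin{proof}
We use standard properties of cohomology with compact supports, see \cite{Bre}.
By Poincar\'e duality, $H_j(\cP,\cU;\cL)$ is isomorphic to $H_c^{2n-j}(\cZ)$ with
coefficients in $\cL$ twisted by the orientation system of $\cP$. So it suffices
to show that, for all local coefficients,
\begin{equation}\label{goal}
H^j_c(\cZ)=0\quad\text{for }j>2n-q+g-1.
\end{equation}

Let $\Sigma$ be the unit sphere of $\Lambda$, and put
$\widetilde\cZ=\{(\ph,\om)\in\cP\times\Sigma:\om\in K(\ph)\}$. The cone $K(\ph)$
contains no line, since $\pm\om\in K(\ph)$ forces $\om$ to vanish on $D(\ph)$.
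Thus $\widetilde\cZ\to\cZ$ is proper and has contractible fibres, so it induces
an isomorphism on $H_c^*$. By the exact sequences of the filtration by excess, it
is enough to prove the vanishing \eqref{goal} for each piece
$\widetilde\cZ^e=\widetilde\cZ\cap(\cS^e\times\Sigma)$.

Map $\widetilde\cZ^e$ to the space $B^e$ of triples $(\om,\psi,y)$. Here
$\om\in\Sigma$, $\psi$ is a nonreal part of degree $2(q-e)$ with
$\om\in K(\psi)$, and $y$ is the divisor of the $|r|+e$ positive points. For
fixed $\om$, a pair of poles of $\psi$ away from the zeros of $\om$ is simple and
depends on three real parameters. A pair of poles of order $m$ at zeros of $\om$
depends on at most $2m$ parameters. Therefore
\begin{equation}\label{base}
\dim B^e\le(g-1)+3(q-e)+(|r|+e).
\end{equation}

Fix $(\om,\psi,y)$. The positive points cut the circles into closed
{\it intervals}, one for each pair of consecutive positive points. The two ends
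of an interval are regarded as distinct even if it goes all the way around its
circle. An interval of length zero contains exactly one negative point. A circle
without positive points has no negative points, since $r_i\ge0$. The number of
negative points in each interval is locally constant on the fibre, so we fix
these numbers as well.

A diagram is now given by a strictly increasing sequence of negative points in
each interval. Let $\Phi$ be the set of these diagrams which satisfy
\eqref{local} at all real poles. Let $\Phi'$ be the set of those for which
$\om\le0$ at every negative point, with respect to the orientation of the circle.
By \eqref{local}, $\om$ vanishes at every multiple pole of a diagram in $\Phi$.
Hence $\Phi$ is a closed subset of $\Phi'$.

It is also open in $\Phi'$. Indeed, let $\delta'\in\Phi'$ be close to
$\delta\in\Phi$. At a simple negative pole of $\delta'$, condition \eqref{local}
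is the inequality $\om\le0$. Any other real pole of $\delta'$ lies at a point of
$y$, where $\delta$ has a pole of some order $m$. The pole of $\delta'$ either
has the same order and sign, or has order at most $m-1\le\nu$. In both cases
\eqref{local} holds. So $\Phi$ is a union of connected components of $\Phi'$.

In each interval the set $\{\om\le0\}$ is a finite union of closed segments and
points. Hence every component of $\Phi'$ is a product of convex sets of the form
$$\{\alpha\le x_1<\dots<x_m\le\beta\}.$$
For $m=1$ such a set is compact. For $m\ge2$ it is a closed simplex with the
facets $x_j=x_{j+1}$ removed. The union of these facets is star-shaped, so the
set has $H_c^*=0$. Thus the components of $\Phi$ are contractible, and
$H_c^j(\Phi)=0$ for $j>0$.

By \eqref{bundle}, the fibres of $\widetilde\cZ^e\to B^e$ have $H_c^j=0$ for
$j>|r|+2e$. The Leray spectral sequence with compact supports and \eqref{base}
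now give $H_c^j(\widetilde\cZ^e)=0$ for
$$j>(g-1)+3(q-e)+(|r|+e)+(|r|+2e)=3q+2|r|+g-1.$$
Since $2n=4q+2|r|$, this is \eqref{goal}.
\end{proof}

To pass from homology to homotopy we need to control the fundamental group. This
rests on an elementary lemma. Let $\Delta=\prod_b\Delta_b$ be a finite product of
simplices
$$\Delta_b=\{0\le x_1\le\dots\le x_{m_b}\le1\},\qquad\sum_bm_b=e,$$
and let $\Delta'\subset\Delta$ be the set where some coordinate equals $0$ or
$1$. Let $A=(A_b)$ be a collection of sets $A_b\subset[0,1]$ with
$|A_b|\le m_b$, and put $|A|=\sum|A_b|$. Denote by $E(A)\subset\Delta$ the set of
points such that, for each $b$, all elements of $A_b$ occur among the coordinates
in $\Delta_b$.

\begin{lemma}\label{comb}
The set $E(A)$ is contractible. Suppose that all $A_b\subset(0,1)$. Then
$E(A)\cap\Delta'$ is nonempty if $|A|\le e-1$ and connected if $|A|\le e-2$.
\end{lemma}

\begin{proof}
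For the first statement it suffices to consider weakly increasing sequences of
length $m$ in a segment which contain given values $a_1<\dots<a_l$, $l\le m$. We
use induction on $l$, the case $l=0$ being clear. Cover the set by its closed
subpolyhedra $\{x_j=a_1\}$, $1\le j\le m-l+1$. Consider the intersection of any
nonempty family of these, with largest index $j$. It is the product of a simplex
and the set of sequences of length $m-j$, bounded below by $a_1$, which contain
$a_2,\dots,a_l$. So it is contractible, and the nerve theorem shows that the
union is contractible.

The set $E(A)\cap\Delta'$ is the union of the contractible sets obtained by
adding $0$ or $1$ to some $A_b$ with $|A_b|<m_b$. There are such sets if $|A|<e$.
Two of them meet if they belong to different $b$, or to the same $b$ with
$|A_b|\le m_b-2$. Hence the union is connected if $|A|\le e-2$.
\end{proof}

\begin{lemma}\label{paths}
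If $e\ge4g+1$, then the pair $(\cU\cap\cS^e,\cU\cap\partial\cS^e)$ is
$1$-connected.
\end{lemma}

\begin{proof}
Call a diagram $\delta$ {\it good} if $K(\delta)=\{0\}$. This is an open
condition. By \eqref{bundle} we must show that every good diagram in $\cD^e$ can
be moved to $\partial\cD^e$ through good diagrams, and likewise every path
$\delta(t)$, $0\le t\le1$, of good diagrams with ends in $\partial\cD^e$. After a
small perturbation the single diagram has no vanishing gap. The path has no
vanishing gap for $0<t<1$ and exactly one for $t=0$ and for $t=1$.

Along the path the positive points are distinct. Rescale the intervals between
them to $[0,1]$, so that the negative points give a path $x(t)\in\Delta$. For any
$x\in\Delta$ let $\delta(t,x)$ be the diagram with the nonreal part and the
positive points of $\delta(t)$, and with negative points at the coordinates of
$x$, repetitions in each interval being omitted. The set
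$$W=\{(t,x):\delta(t,x)\text{ is good}\}$$
is open in $[0,1]\times\Delta$. To see this, select one coordinate for each
distinct value in each interval. After a small change of $(t,x)$ the selected
coordinates still give a good diagram, and the others can only make the cone
smaller.

It suffices to deform the section $x(t)$ within $W$ into $\Delta'$, keeping its
ends in $\Delta'$. Indeed, repetitions can be removed from such a deformation as
follows. In each $\Delta_b$ with $m_b\ge2$ replace $x$ by $(1-\eta)x+\eta x^*$,
where $x^*$ is a strictly increasing sequence from $0$ to $1$. This preserves
$\Delta'$, and for small $\eta>0$ the deformation stays in $W$.

For each $t$, the cone $K(\delta(t))=\{0\}$ is the intersection of the $e$
polyhedral cones obtained by keeping only one negative point. By Steinitz's
theorem \cite{DGK}, if finitely many closed linear half-spaces in $\bR^g$
intersect in $\{0\}$, then some $2g$ or fewer of them do. So $\delta(t)$ stays
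good when all but at most $2g$ of its negative points are deleted. By openness we
can divide $[0,1]$ into closed segments $I_1,\dots,I_l$ so that over $I_\nu$ the
same set of at most $2g$ numbered points suffices. Let $A^\nu(t)$ be the
collection of their positions. Then
$$x(t)\in E(A^\nu(t)),\qquad\{t\}\times E(A^\nu(t))\subset W
\qquad(t\in I_\nu).$$

At the common end $t$ of $I_\nu$ and $I_{\nu+1}$ we have
$|A^\nu(t)\cup A^{\nu+1}(t)|\le4g\le e-1$. By Lemma~\ref{comb} we can move $x(t)$
to $\Delta'$ inside $E(A^\nu(t)\cup A^{\nu+1}(t))$. The same argument moves a
single good diagram to the boundary.

It remains to extend these motions over each $I_\nu$. Let $A=A^\nu(t_0)$ for an
interior point $t_0$ of $I_\nu$. The monotone piecewise linear maps of $[0,1]$
which fix $0$ and $1$ and send $A_b$ to $A_b^\nu(t)$ induce a continuous family
of maps
$$\theta_t:E(A)\to E(A^\nu(t))$$
preserving $\Delta'$. They are homeomorphisms, unless $t\in\{0,1\}$ and the point
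of $x(t)$ at the end of an interval belongs to $A^\nu(t)$. In this exceptional
case $\theta_t$ maps all of $E(A)$ into $\Delta'$. No other negative point lies
in the collapsing segment, so in all cases $x(t)$ lifts to a continuous path in
$E(A)$. At an exceptional end, move the lifted point to $\Delta'$ inside $E(A)$.
Under $\theta_t$ this becomes a motion inside $\Delta'$.

The lifted path and the motions of its two ends now form a path in $E(A)$ with
ends in $E(A)\cap\Delta'$. Since $|A|\le2g\le e-2$, Lemma~\ref{comb} shows that
this path can be deformed into $E(A)\cap\Delta'$ with fixed ends. Applying
$\theta_t$ gives the required deformation over $I_\nu$.
\end{proof}

\begin{corollary}\label{pi1}
If $q\ge5g+2$, then the inclusion $\cU\subset\cP$ is bijective on $\pi_0$ and on
$\pi_1$.
\end{corollary}

\begin{proof}
Put $V=\cP^{4g}$. The count of parameters leading to \eqref{base} shows that
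$$\dim(\cZ\cap\cS^e)\le(g-1)+3(q-e)+2(|r|+2e)=2n-(q-e-g+1).$$
Hence $\cZ\cap V$ has codimension at least $q-5g+1\ge3$ in $V$, and
$(V,V\cap\cU)$ is $2$-connected. By Lemma~\ref{gaps}, so is $(\cP,V)$. Thus the
composite $V\cap\cU\subset\cU\subset\cP$ is bijective on $\pi_0$ and $\pi_1$. By
Lemmas~\ref{paths} and~\ref{filt} the first inclusion is $1$-connected. The
statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{polar} and Proposition~\ref{convex}, the inclusion $\cF\subset\cM$
is homotopic to a composite $\cF\simeq\cU\subset\cP\to\cM$. Part (a) follows from
Theorems~\ref{flex} and~\ref{hom}. Let $q\ge5g+2$. By Corollary~\ref{pi1}, the
universal covering of a component of $\cP$ restricts to the universal covering of
the corresponding component of $\cU$. By Theorem~\ref{hom} with coefficients in
the group ring, the relative homology of these coverings vanishes up to dimension
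$q-g$. The relative Hurewicz theorem shows that $(\cP,\cU)$ is $(q-g)$-connected.
Together with Theorem~\ref{flex} this gives (b).
\end{proof}

\section{Real pencils and Brockett's theorem}

The low-dimensional topology of $\cM_{n,r}$ is given by obstruction theory.

\begin{proposition}\label{maps}
The space $\cM_{n,r}$ is nonempty and connected. If $s\ge1$, its fundamental
group has a subnormal series whose successive quotients are $\bZ^s$, $\bZ^g$ and
a cyclic group.
\end{proposition}

\begin{proof}
Restriction to $X_\bR$ is a fibration from the space of all equivariant maps with
given $r$ to the space of maps $X_\bR\to\RP$ of degrees $r_i$. The base is
homotopy equivalent to an $s$-torus. The fibre is the space of sections of an
$S^2$-bundle over $Y=X/\sigma$ with fixed boundary values.

Conjugation acts by $-1$ on $\pi_2(S^2)$ and trivially on $\pi_3(S^2)$. So the
components of the fibre form a torsor under $H^2(Y,\partial Y;\bZ^w)\cong\bZ$,
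where $\bZ^w$ is the orientation system. A generator changes $n$ by $2$. This
proves the first statement.

The fundamental group of a component of the fibre maps onto
$H^1(Y,\partial Y;\bZ^w)\cong H_1(Y;\bZ)$. The kernel is a quotient of the cyclic
group $H^2(Y,\partial Y;\bZ)$. For $s\ge1$ the surface $Y$ retracts to a graph of
Euler characteristic $1-g$, so $H_1(Y;\bZ)\cong\bZ^g$. The homotopy sequence of
the fibration finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conn}]
By Theorem~\ref{main}(a), the map $H_0(\cF_{n,r})\to H_0(\cM_{n,r})=\bZ$ is
surjective for $q\ge g$ and bijective for $q\ge g+1$.
\end{proof}

A real pencil of degree $n$ on $X$ without base points is a real rational
function of degree $n$ up to the action of $PGL_2(\bR)$. It determines $r$ up to
a common change of sign. Corollary~\ref{conn}, Theorem~\ref{main}(b) and
Proposition~\ref{maps} give the following.

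\begin{corollary}
Let two real pencils of degree $n$ on $X$ without base points have invariants
$\pm r$ and $\pm r'$, where $n\ge|r|+2g+2$. They can be joined by a path of such
pencils on $X$ if and only if $r'=\pm r$. If $s\ge1$ and $n\ge|r|+10g+4$, then
$\pi_1(\cF_{n,r})$ is polycyclic, with successive quotients $\bZ^s$, $\bZ^g$ and
a cyclic group.
\end{corollary}

\section{Final remarks}

The hypothesis $q\ge5g+2$ is needed only to show that $\pi_1(\cU)\to\pi_1(\cP)$
is injective. It is unnecessary for $g=0$. It is also unnecessary for $q\le g+1$,
where part (a) of Theorem~\ref{main} already implies the conclusion of (b). This
leaves finitely many values of $q$ in each genus, which do not affect
Conjecture~\ref{con}.

\begin{problem}
Is the inclusion $\cF_{n,r}\subset\cM_{n,r}$ injective on fundamental groups when
$g+2\le q\le5g+1$?
\end{problem}

The proof of Theorem~\ref{hom} uses only the dimension of $B^e$ and ignores any
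cancellation in its cohomology. So the range $q-g$ need not be optimal.

\begin{problem}
What is the exact connectivity of the pair $(\cM_{n,r},\cF_{n,r})$ for large $q$?
Does it depend on the moduli of $X$, or only on the topological type of
$(X,\sigma)$?
\end{problem}

\begin{thebibliography}{99999}

\bibitem[BCR]{BCR}
J.~Bochnak, M.~Coste, M.-F.~Roy, Real algebraic geometry, Springer, Berlin, 1998.

\bibitem[BS]{BS}
J.~Borcea, B.~Shapiro, {\em Classifying real polynomial pencils},
arXiv:math/0404215.

\bibitem[BHM]{BHM}
C.~P.~Boyer, J.~C.~Hurtubise, R.~J.~Milgram, {\em Stability theorems for spaces
of rational curves}, Internat. J. Math. {\bf 12} (2001), 223--262.

\bibitem[Bre]{Bre}
G.~E.~Bredon, Sheaf theory, 2nd ed., Springer, New York, 1997.

\bibitem[Br]{Br}
R.~W.~Brockett, {\em Some geometric questions in the theory of linear systems},
IEEE Trans. Automat. Control {\bf 21} (1976), 449--455.

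\bibitem[DGK]{DGK}
L.~Danzer, B.~Gr\"unbaum, V.~Klee, {\em Helly's theorem and its relatives},
Proc. Sympos. Pure Math. {\bf 7}, Amer. Math. Soc., Providence, RI, 1963,
101--180.

\bibitem[EG]{EG}
A.~Eremenko, A.~Gabrielov, {\em Rational functions with real critical points and
the B. and M. Shapiro conjecture in real enumerative geometry}, Ann. of Math. (2)
{\bf 155} (2002), 105--129.

\bibitem[Ga]{Ga}
T.~W.~Gamelin, Uniform algebras, Prentice-Hall, Englewood Cliffs, NJ, 1969.

\bibitem[Gr]{Gr}
J.~Gravesen, {\em On the topology of spaces of holomorphic maps}, Acta Math.
{\bf 162} (1989), 247--286.

\bibitem[HW]{HW}
W.~Hurewicz, H.~Wallman, Dimension theory, Princeton Univ. Press, Princeton, NJ,
1941.

\bibitem[KM]{KM}
S.~Kallel, R.~J.~Milgram, {\em The geometry of the space of holomorphic maps from
a Riemann surface to a complex projective space}, J. Differential Geom. {\bf 47}
(1997), 321--375.

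\bibitem[Ka]{Ka}
Y.~Kamiyama, {\em Remarks on spaces of real rational functions}, Rocky Mountain
J. Math. {\bf 37} (2007), no.~1.

\bibitem[KY]{KY}
A.~Kozlowski, K.~Yamaguchi, {\em Spaces of equivariant algebraic maps from real
projective spaces into complex projective spaces}, RIMS K\^oky\^uroku Bessatsu
{\bf B39} (2013), 51--61.

\bibitem[Mo]{Mo}
J.~Mostovoy, {\em Spaces of rational loops on a real projective space}, Trans.
Amer. Math. Soc. {\bf 353} (2001), 1959--1970.

\bibitem[Na]{Na}
S.~M.~Natanzon, Moduli of Riemann surfaces, real algebraic curves, and their
superanalogs, Transl. Math. Monogr. {\bf 225}, Amer. Math. Soc., Providence, RI,
2004.

\bibitem[Nu]{Nu}
W.~Nuij, {\em A note on hyperbolic polynomials}, Math. Scand. {\bf 23} (1968),
69--72.

\bibitem[Se]{Se}
G.~Segal, {\em The topology of spaces of rational functions}, Acta Math.
{\bf 143} (1979), 39--72.

\bibitem[Wu]{Wu}
P.~Wu, {\em Approximation of sections over real curves}, arXiv:2611.41331.

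\end{thebibliography}
\end{document}
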